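\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Lp}{(-\Delta)^s_p}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Short proofs of symmetry for weak solutions of the fractional $p$-Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Yang recently carried out the moving plane method for weak solutions of the fractional $p$-Laplacian with $1<p\le2$. They obtained a small region principle and proved radial symmetry in a ball, for the critical equation in $\R^n$, and for decaying solutions of $\Lp u=u^q$ with $q>p-1$. We give shorter proofs of these four theorems. In a bounded domain we replace the singular kernel by a smooth one, and the moving plane procedure becomes a connectedness argument. In $\R^n$ we compare the reflection of $u$ with a suitable multiple of $u$. The symmetry proofs use no continuity estimate, strong maximum principle, Harnack inequality or blow-up argument.

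\medskip
\noindent\textit{Keywords:} fractional $p$-Laplacian; moving planes; weak solutions; radial symmetry.

\medskip
\noindent\textit{MSC (2020):} Primary 35R11, 35B06; Secondary 35B51, 35J92.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $n\ge2$, $0<s<1$ and $1<p\le2$. We write $G(t)=|t|^{p-2}t$ and $K(x,y)=|x-y|^{-n-sp}$, and we study the fractional $p$-Laplacian
\[
\Lp u(x)=\operatorname{P.V.}\int_{\R^n}G\bigl(u(x)-u(y)\bigr)K(x,y)\,dy .
\]
With $p_s^*=np/(n-sp)$, the equation $\Lp u=u^{p_s^*-1}$ governs the extremals of the fractional Sobolev inequality; see \cite{BMS,DPV}.

For $p=2$, moving planes were applied directly to the nonlocal equation by Jarohs and Weth \cite{JW} and by Chen, Li and Li \cite{CLL}, among others. Chen and Li \cite{CL2} treated $C^{1,1}_{\rm loc}$ solutions for $p\ne2$, and Biswas, Roy and Sen \cite{BRS} treated $C^1$ solutions for $p>2$. For $p<2$, weak solutions were studied in two simultaneous papers. Ye and Zhang \cite{YZ} proved symmetry of continuous solutions in bounded domains when $\frac1{1-s}<p<2$, by means of a strong comparison principle. (For the homogeneous equation, such a principle has since been obtained for all $s$ and $p$ by Li and Wang \cite{LW}.) Xu and Yang \cite{XY} covered all $s\in(0,1)$ and $p\in(1,2]$, both in a ball and in $\R^n$. Our purpose is to give simpler proofs of the four theorems of \cite{XY}. We state them with the same numbering.

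Let $[u]_V^p=\iint_{V\times V}|u(x)-u(y)|^pK(x,y)\,dx\,dy$. The spaces $W^{s,p}(\R^n)$ and $\mathcal D^{s,p}(\R^n)$ consist of the functions with $[u]_{\R^n}<\infty$ that lie in $L^p$ and in $L^{p_s^*}$, respectively. The space $W^{s,p}_0(\Omega)$ consists of those $u\in W^{s,p}(\R^n)$ that vanish a.e.\ outside $\Omega$. For $e\in\mathbb S^{n-1}$ and $\lambda\in\R$, put
\[
\Sigma_{\lambda,e}=\{x:x\cdot e<\lambda\},\qquad
u_{\lambda,e}(x)=u\bigl(x+2(\lambda-x\cdot e)e\bigr).
\]
The subscript $e$ is dropped when $e=e_1$.

\begin{theorem}[Small region principle]\label{thm:small}
Let $\Omega$ be bounded and open, $u\in W^{s,p}_0(\Omega)\cap L^\infty(\Omega)$ and $M\ge0$. There is $\delta=\delta(n,s,p,M,\|u\|_\infty)>0$ with the following property. Let $D\subset\Sigma_\lambda$ be open with $|D|\le\delta$, and let $c\ge-M$ in $D$. If $u_\lambda\ge u$ a.e.\ in $\Sigma_\lambda\setminus D$ and
\begin{equation}\label{eq:small}
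\bigl\langle\Lp u_\lambda-\Lp u,\zeta\bigr\rangle+\int_Dc\,(u_\lambda-u)\zeta\,dx\ge0
\quad\text{for all }0\le\zeta\in W^{s,p}_0(D),
\end{equation}
then $u_\lambda\ge u$ a.e.\ in $\Sigma_\lambda$.
\end{theorem}

For $p<2$ this was found independently in \cite[Theorem 1.1]{YZ}.

\begin{theorem}\label{thm:bounded}
Let $\Omega$ be a bounded open set which is symmetric about $\{x_1=0\}$ and convex in the $x_1$ direction, and let $f$ be locally Lipschitz. Let $u\in W^{s,p}_0(\Omega)\cap L^\infty(\Omega)$ be a nontrivial nonnegative weak solution of
\begin{equation}\label{eq:dir}
\Lp u=f(u)\quad\text{in }\Omega .
\end{equation}
Then $u$ is even in $x_1$, and $u_\lambda\ge u$ a.e.\ in $\Sigma_\lambda$ for all $\lambda\le0$. If $\Omega$ is the unit ball $B_1$, then $u$ is radially symmetric and radially nonincreasing.
\end{theorem}

In \cite{XY} it is assumed that $\Omega=B_1$ and $f(0)\ge0$. The proof there relies on continuity up to the boundary \cite{IM} and on a strong maximum principle \cite{IMP}. We need neither, and so we reach the generality known for $p=2$ from \cite{JW}. The idea is to bound the operator from below by a linear one with a smooth kernel. This shows that $(u-u_\lambda)^+$ is either zero on $\Sigma_\lambda$ or at least a fixed multiple of $(u-u_\lambda)^-$ in a weighted $L^1$ norm. By continuity in $\lambda$, the first alternative persists.

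We now pass to the equation
\begin{equation}\label{eq:LE}
\Lp u=u^q\quad\text{in }\R^n .
\end{equation}

\begin{theorem}\label{thm:critical}
Let $q=p_s^*-1$, and let $u\in\mathcal D^{s,p}(\R^n)\cap C(\R^n)$ be a nontrivial nonnegative weak solution of \eqref{eq:LE}. Then $u$ is radially symmetric and radially nonincreasing about a point $x_0$, and for some $A_\infty>0$,
\begin{equation}\label{eq:asy}
u(x)=A_\infty|x-x_0|^{-\frac{n-sp}{p-1}}(1+o(1))\quad\text{as }|x|\to\infty .
\end{equation}
\end{theorem}

The decay that is needed here is obtained in \cite{XY} from a blow-up argument and the H\"older estimates of \cite{Cozzi}; for related decay estimates by De Giorgi iteration, see \cite{LSW}. We read it off from the first step of the moving plane method. As in \cite{XY}, formula \eqref{eq:asy} is quoted from \cite{BMS} once symmetry is known. Apart from the density and embedding theorems for $W^{s,p}$, this is the only result that we use without proof.

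For general $q>p-1$, let $L^{p-1}_{sp}(\R^n)$ be the space of all $u$ with $|u|^{p-1}(1+|x|)^{-n-sp}\in L^1(\R^n)$, and set
\[
c_q=\max\{1,q\},\qquad \kappa=\int_{\{y_1>1\}}\frac{dy}{|y|^{n+sp}},\qquad \Lambda=\frac{(p-1)\kappa}{c_q}.
\]
Fix any $c_*\in(0,\Lambda)$. The decay condition of \cite{XY} reads as follows.
\begin{itemize}
\item[(D)] For each $e\in\mathbb S^{n-1}$ there is $R_0(e)>0$ such that $|x|^{sp}u(x)^{q-p+1}\le c_*$ whenever $|x|>R_0(e)$ and, for some $\lambda\in\R$, we have $x\in\Sigma_{\lambda,e}$ and $u(x)>u_{\lambda,e}(x)$.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $q>p-1$, and let $u\in W^{s,p}_{\rm loc}(\R^n)\cap L^{p-1}_{sp}(\R^n)\cap C(\R^n)$ be a nontrivial nonnegative weak solution of \eqref{eq:LE} that satisfies {\rm(D)}. Then $u$ is radially symmetric and radially nonincreasing about some point.
\end{theorem}

\begin{remark}\rm
Our range of $c_*$ contains that of \cite{XY}, where it is required that $2c_qc_*\le c_pc_H$. There $c_p$ is a constant with $G(a)-G(b)\ge c_p(|a|+|b|)^{p-2}(a-b)$ for $a>b$, so $c_p\le2^{2-p}(p-1)<2(p-1)$. The constant $c_H$ produced in the proof of \cite[Lemma 5.1]{XY} is at most $(9/2)^{-n-sp}|B_1|$. This is at most $\kappa$, since $\{y_1>1\}\cap B_{9/2}$ contains a unit ball. Hence $c_*<\Lambda$.
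\end{remark}

The obstacle in Theorem~\ref{thm:general} is that $G'(u(x)-u(y))$ is small when $u(y)$ is much larger than $u(x)$. In \cite{XY} this is handled by a weak Harnack inequality taken from \cite{Liu}. We compare $u_\lambda$ with $(1-\theta)u$ instead of $u$. This produces an extra term $\theta u(y)$, which makes up for the loss. The number $\theta$ is found by nearly maximizing $(u-u_\lambda)/\sqrt u$.

Moving planes go back to Alexandrov, Serrin \cite{Serrin}, and Gidas, Ni and Nirenberg \cite{GNN}, and the use of sets of small measure to Berestycki and Nirenberg \cite{BN}. Several of our ingredients are also known. For $\theta=0$, the identity in Lemma~\ref{lem:identity} is that of \cite[Lemma 2.4]{XY}, a weak form of a computation in \cite{CL2}. The idea of replacing strong comparison by the interaction with the set $\{u<u_\lambda\}$ is due to \cite{XY}. Integrable kernels of large mass are a standard tool for nonlocal forms; see \cite{JW2}. Maximizing a quotient in place of a difference is a familiar device, used for instance in \cite{CL1}. Turning integral bounds into pointwise ones by moving planes goes back to \cite{FLN}.

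Section~\ref{sec:pre} contains the reflection identity and two geometric facts. Theorems~\ref{thm:small} and~\ref{thm:bounded} are proved in Sections~\ref{sec:small} and~\ref{sec:bounded}. Sections~\ref{sec:general} and~\ref{sec:critical}, which do not depend on those two, contain the proofs of Theorems~\ref{thm:general} and~\ref{thm:critical}.

\section{Preliminaries}\label{sec:pre}

We use the pairing
\[
\langle\Lp u,\zeta\rangle=\frac12\iint_{\R^n\times\R^n}G\bigl(u(x)-u(y)\bigr)\bigl(\zeta(x)-\zeta(y)\bigr)K(x,y)\,dx\,dy .
\]
Weak solutions of \eqref{eq:dir} are tested with $\zeta\in W^{s,p}_0(\Omega)$, and those of \eqref{eq:LE} with $\zeta\in C_c^\infty(\R^n)$. By mollification, a bounded weak solution of \eqref{eq:LE} can be tested with any compactly supported $\zeta\in W^{s,p}(\R^n)$. If $u\in\mathcal D^{s,p}(\R^n)$ and $q=p_s^*-1$, any $\zeta\in W^{s,p}(\R^n)$ is allowed, because $C_c^\infty$ is dense in $W^{s,p}(\R^n)$ and this space embeds in $L^{p_s^*}$ \cite[Theorems 2.4 and 6.5]{DPV}. In all these cases the double integral converges absolutely.

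Since $G'(t)=(p-1)|t|^{p-2}$ and $p\le2$,
\begin{equation}\label{eq:G}
G(a)-G(b)\ge(p-1)N^{p-2}(a-b)\qquad\text{for }-N\le b\le a\le N .
\end{equation}
Given $\lambda$ and $e$, we abbreviate
\[
H=\Sigma_{\lambda,e},\qquad d(x)=\lambda-x\cdot e,\qquad \bar x=x+2d(x)e,\qquad v=u_{\lambda,e},\qquad w=u-v .
\]
Then $w(\bar x)=-w(x)$ and
\begin{equation}\label{eq:dist}
|x-\bar y|^2=|x-y|^2+4d(x)d(y).
\end{equation}
In particular, $K(x,y)>K(x,\bar y)$ for $x,y\in H$. Our test function is
\[
\varphi=(W-t)^+\chi_H,\qquad W=\sigma u-v=w-\theta u,\qquad\sigma=1-\theta ,
\]
and it is used in two settings:
\begin{itemize}
\item[(A)] $\theta=t=0$ and $u\in W^{s,p}(\R^n)$;
\item[(B)] $0<\theta<1$, $t>0$, $u\ge0$ is bounded, and either $u\in\mathcal D^{s,p}(\R^n)$, or $u\in W^{s,p}_{\rm loc}(\R^n)$ and $u\to0$ at infinity.
\end{itemize}
Finally, define
\begin{align}
F(x,y)&=G\bigl(\sigma u(x)-\sigma u(y)\bigr)-G\bigl(v(x)-v(y)\bigr),\label{eq:F}\\
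S(x,y)&=F(x,y)+F(x,\bar y)=\sum_{z=u(y),\,v(y)}\Bigl[G\bigl(\sigma u(x)-\sigma z\bigr)-G\bigl(v(x)-z\bigr)\Bigr].\label{eq:S}
\end{align}
The two arguments of $G$ differ by $W(x)-W(y)$ in \eqref{eq:F}, and by $W(x)+\theta z$ in each of the two brackets of \eqref{eq:S}.

\begin{lemma}\label{lem:identity}
In both settings $\varphi\in W^{s,p}(\R^n)$, and $\varphi$ has compact support in the last case of {\rm(B)}. Moreover,
\begin{equation}\label{eq:identity}
\begin{aligned}
\bigl\langle\Lp(\sigma u)-\Lp v,\varphi\bigr\rangle
&=\frac12\iint_{H\times H}F(x,y)\bigl(\varphi(x)-\varphi(y)\bigr)\bigl(K(x,y)-K(x,\bar y)\bigr)\,dx\,dy\\
&\quad+\iint_{H\times H}S(x,y)\varphi(x)K(x,\bar y)\,dx\,dy,
\end{aligned}
\end{equation}
and both integrands are nonnegative.
\end{lemma}

\begin{proof}
Let $\psi=w^+\chi_H$. For $x,y\in H$ we have $|\psi(x)-\psi(y)|\le|w(x)-w(y)|$ and
\[
|\psi(x)-\psi(\bar y)|\le|w(x)|\le\tfrac12|w(x)-w(y)|+\tfrac12|w(x)-w(\bar y)| .
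\]
As $K(x,\bar y)\le K(x,y)$, this gives $[\psi]_V\le C[u]_V$ when $V$ is $\R^n$ or a ball centered on $\partial H$. Since $\varphi=(\psi-\theta u-t)^+$, also $[\varphi]_V\le C[u]_V$. In (A) we have $\varphi\le|w|\in L^p$. In (B), $\varphi$ is bounded and vanishes outside $\{u>t\}$, a set which has finite measure and, in the last case, is bounded. The first assertions follow.

The left side of \eqref{eq:identity} is half the integral of $F(x,y)(\varphi(x)-\varphi(y))K(x,y)$ over $\R^n\times\R^n$. For $x,y\in H$, add the values of this function at $(x,y)$, $(x,\bar y)$, $(\bar x,y)$ and $(\bar x,\bar y)$. Since $F$ is antisymmetric, the sum equals
\[
F(x,y)\bigl(\varphi(x)-\varphi(y)\bigr)\bigl(K(x,y)-K(x,\bar y)\bigr)+\bigl[S(x,y)\varphi(x)+S(y,x)\varphi(y)\bigr]K(x,\bar y).
\]
Each term is nonnegative, because $F(x,y)$ has the sign of $W(x)-W(y)$, and $S(x,y)>0$ when $W(x)>0$. Integration over $H\times H$ gives \eqref{eq:identity}.
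\end{proof}

Both parts of the next lemma are well known. For (i), compare \cite[Lemma 6.1]{DPV} and \cite[Lemma 2.5]{XY}.

\begin{lemma}\label{lem:geo}
{\rm(i)} If $x\in H$ and $0<|E|<\infty$, then $\int_{H\setminus E}K(x,y)\,dy\ge c(n,s,p)|E|^{-sp/n}$.

{\rm(ii)} Let $R\ge0$ and $u\in C(\R^n)$. If $u\le u_{\lambda,e}$ in $\Sigma_{\lambda,e}$ for all $e$ and all $\lambda\le-R$, then $u(x)\le u(y)$ whenever $|y|\le|x|-2R$. For $R=0$ this says that $u$ is radial and nonincreasing, and this conclusion also holds a.e.\ if $u$ is merely in $L^1(\R^n)$.
\end{lemma}

\begin{proof}
(i) Choose $\rho$ with $|B_\rho|=4|E|$. The set $(H\cap B_\rho(x))\setminus E$ has measure at least $|E|$, and $K(x,\cdot)\ge\rho^{-n-sp}$ on it.

(ii) Let $y\ne x$. Then $x\in\Sigma_{\lambda,e}$ and $\bar x=y$ for
\[
e=\frac{y-x}{|y-x|},\qquad\lambda=\frac{|y|^2-|x|^2}{2|y-x|}\le\frac{|y|-|x|}2\le-R .
\]
For $u\in L^1$, apply this to $\phi*u$, where $\phi$ is a radially nonincreasing mollifier. The hypothesis is preserved, because $\phi*w(x)=\int_H(\phi(x-y)-\phi(x-\bar y))w(y)\,dy$.
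\end{proof}

\section{Proof of the small region principle}\label{sec:small}

In this section and the next we are in setting (A), so $\varphi=w^+\chi_H$. Let $u\not\equiv0$ and $M$ be as in Theorem~\ref{thm:small}, and put $c_0=(p-1)(2\|u\|_\infty)^{p-2}$. The function
\[
J(z)=(r^2+|z|^2)^{-\frac{n+sp}2}
\]
has integral $C(n,s,p)r^{-sp}$, and we fix $r>0$ so that $c_0\|J\|_{L^1}=M+c_0$. By \eqref{eq:dist}, for $x,y\in H$,
\begin{equation}\label{eq:Gamma}
\Gamma(x,y):=J(x-y)-J(x-\bar y)=\frac{n+sp}2\int_0^{4d(x)d(y)}\bigl(r^2+|x-y|^2+\xi\bigr)^{-\frac{n+sp}2-1}d\xi .
\end{equation}
This decreases in $r$, so $0\le\Gamma(x,y)\le K(x,y)-K(x,\bar y)$.

\begin{lemma}\label{lem:smooth}
If $\langle\Lp u-\Lp v,\varphi\rangle\le M\int\varphi^2$, then
\begin{equation}\label{eq:smooth}
\int_H\varphi^2\,dx\le\iint_{H\times H}\Gamma(x,y)\,\varphi(x)\,w(y)\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
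By \eqref{eq:G}, for $x,y\in H$,
\[
F(x,y)\bigl(\varphi(x)-\varphi(y)\bigr)\ge c_0\bigl(w(x)-w(y)\bigr)\bigl(\varphi(x)-\varphi(y)\bigr)\ge0,\qquad S(x,y)\varphi(x)\ge2c_0\varphi(x)^2 .
\]
We may therefore replace $K$ by $J$ in \eqref{eq:identity}. The integrals below converge absolutely, since $w$ is bounded and has bounded support. Using the symmetry of $\Gamma$ and $w\varphi=\varphi^2$, we get
\begin{align*}
M\int_H\varphi^2
&\ge c_0\iint_{H\times H}\bigl(w(x)-w(y)\bigr)\varphi(x)\Gamma(x,y)+2c_0\iint_{H\times H}\varphi(x)^2J(x-\bar y)\\
&=c_0\|J\|_{L^1}\int_H\varphi^2-c_0\iint_{H\times H}\Gamma(x,y)\varphi(x)w(y).
\end{align*}
By the choice of $r$, this is \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We have $\varphi\in W^{s,p}_0(D)$, and \eqref{eq:small} with $\zeta=\varphi$ gives the hypothesis of Lemma~\ref{lem:smooth}. Since $0\le\Gamma\le J(0)$ and $w\le\varphi$ in $H$,
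\[
\int\varphi^2\le J(0)\Bigl(\int\varphi\Bigr)^2\le J(0)\,|D|\int\varphi^2 .
\]
So $\varphi=0$ if $|D|\le\delta:=1/(2J(0))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

Let $e=e_1$, $\ell=\sup_\Omega x_1$ and $\lambda\in[-\ell,0]$. The quantities
\[
I_\pm(\lambda)=\int_{\Sigma_\lambda}(\lambda-x_1)\,(u-u_\lambda)^\pm\,dx
\]
are continuous in $\lambda$, because translation is continuous in $L^1$.

\medskip\noindent\textit{Step 1: There are $a,b>0$, independent of $\lambda$, such that $I_+=0$ or $bI_+>aI_-$.}

Since $u\ge0$, the function $\varphi$ vanishes outside $\Omega\cap H$. The reflection of this set lies in $\Omega$, so $\varphi$ is admissible in the equations for both $u$ and $v$. Thus
\[
\langle\Lp u-\Lp v,\varphi\rangle=\int\bigl(f(u)-f(v)\bigr)\varphi\le M\int\varphi^2,
\]
where $M$ is the Lipschitz constant of $f$ on $[0,\|u\|_\infty]$. Hence \eqref{eq:smooth} holds. The support of $w$ lies in a ball independent of $\lambda$. For $x,y\in H$ in this ball, \eqref{eq:Gamma} gives $a\,d(x)d(y)\le\Gamma(x,y)\le b\,d(x)d(y)$ with fixed $a,b>0$. Therefore
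\[
\int\varphi^2\le I_+\,(bI_+-aI_-),
\]
and the claim follows.

\medskip\noindent\textit{Step 2: If $\lambda<0$, then $I_+$ and $I_-$ do not both vanish.}

Otherwise $u=u_\lambda$, so $u=0$ a.e.\ in $\{x_1>\ell+2\lambda\}$. This half-space meets $\Omega$ in a nonempty open set $V$. Testing \eqref{eq:dir} with functions in $C_c^\infty(V)$ gives
\[
f(0)=-\int_{\{y_1\le\ell+2\lambda\}}u(y)^{p-1}K(x,y)\,dy\qquad\text{for }x\in V .
\]
Since $u\not\equiv0$, the right side is strictly increasing in $x_1$, which is impossible.

\medskip\noindent\textit{Step 3: Conclusion.}

The sets $\{I_+=0\}$ and $\{bI_+\ge aI_-\}$ are closed in $[-\ell,0)$. They cover this interval by Step~1 and are disjoint by Step~2. The first contains $-\ell$, so it is the whole interval, and $I_+(0)=0$ by continuity. Thus $u\le u_\lambda$ a.e.\ in $\Sigma_\lambda$ for all $\lambda\le0$, the case $\lambda<-\ell$ being trivial. The same argument in the direction $-e_1$ shows that $u$ is even in $x_1$. If $\Omega=B_1$, it applies in every direction, and Lemma~\ref{lem:geo}(ii) finishes the proof.\qed

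\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

The following lemma plays the role of evaluating the equation at a maximum point. Part (c) is needed only in Section~\ref{sec:critical}.

\begin{lemma}\label{lem:point}
Let $q>p-1$ and $\tau>1$, and let $u\ge0$ be a bounded continuous weak solution of \eqref{eq:LE}. Assume that $u\to0$ at infinity, or that $u\in\mathcal D^{s,p}(\R^n)$ and $q=p_s^*-1$. If $w>0$ somewhere in $H$, then there is $x\in H$ such that
\begin{itemize}
\item[\rm(a)] $\displaystyle d(x)^{sp}u(x)^{q-p+1}\ge\frac{2\Lambda}{\tau(1+\tau)}$,
\item[\rm(b)] $\displaystyle(p-1)\|u\|_\infty^{p-2}\int_H\bigl(K(x,y)-K(x,\bar y)\bigr)w^-(y)\,dy\le c_q\,u(x)^{q-1}w(x)$.
\end{itemize}
In this case we also have
\begin{itemize}
\item[\rm(c)] $\displaystyle\int_Hu^{n(q-p+1)/(sp)}\,dy\ge c(n,s,p,q,\tau)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be the supremum of $w/\sqrt u$ over $H\cap\{w>0\}$. It is finite, since $w\le u$. Put $\eta=\sqrt\tau/(1+\tau)<\frac12$ and choose $x_0\in H$ with $w(x_0)>2\eta m\sqrt{u(x_0)}$. Define
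\[
U=u(x_0),\qquad\theta=\frac{\eta m}{\sqrt U},\qquad t=\theta U,\qquad A=\{\varphi>0\}=\{x\in H:w>\theta(u+U)\}.
\]
Then $2\theta U<w(x_0)\le U$. So $\theta<\frac12$, we are in setting (B), and the open set $A$ contains $x_0$. By the definition of $m$,
\begin{equation}\label{eq:m}
w\le\frac\theta\eta\sqrt{uU}\qquad\text{in }H .
\end{equation}
In $A$ this forces $\sqrt{uU}/(u+U)>\eta$, which means $1/\tau<u/U<\tau$. Using \eqref{eq:m} once more, we obtain
\begin{equation}\label{eq:A}
U/\tau<u<\tau U,\qquad W>\theta U>\theta u/\tau,\qquad w\le(1+\tau)\theta u\qquad\text{in }A .
\end{equation}

By the equation, the left side of \eqref{eq:identity} equals $\int_A(\sigma^{p-1}u^q-v^q)\varphi$. In $A$ we have $\sigma^{p-1}u^q-v^q\le u^q-v^q\le c_qu^{q-1}w$, by the mean value theorem if $q\ge1$ and by $v^q\ge u^{q-1}v$ if $q<1$. In the first integral of \eqref{eq:identity}, keep only the pairs with exactly one point in $A$. This gives $\int_A(P+Q)\varphi\le\int_Ac_qu^{q-1}w\,\varphi<\infty$, where
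\[
P(x)=\int_{H\setminus A}F(x,y)\bigl(K(x,y)-K(x,\bar y)\bigr)dy,\qquad Q(x)=\int_HS(x,y)K(x,\bar y)\,dy
\]
have nonnegative integrands. Hence there is a point $x\in A$ with
\begin{equation}\label{eq:point}
P(x)+Q(x)\le c_q\,u(x)^{q-1}w(x)\le c_q(1+\tau)\,\theta\,u(x)^q .
\end{equation}

(a) In each bracket of \eqref{eq:S}, both arguments of $G$ have modulus at most $N=u(x)+z$. By \eqref{eq:A}, they differ by $W(x)+\theta z\ge\theta N/\tau$. By \eqref{eq:G}, the bracket is at least $(p-1)\theta N^{p-1}/\tau$. Since $N\ge u(x)$,
\begin{equation}\label{eq:Slow}
S(x,y)\ge\frac{2(p-1)}\tau\,\theta\,u(x)^{p-1}\qquad\text{for all }y\in H .
\end{equation}
As $\int_HK(x,\bar y)\,dy=\kappa\,d(x)^{-sp}$, (a) follows from \eqref{eq:point}.

(b) If $y\in H$ and $w(y)<0$, then $W(y)\le w(y)<0$. So $y\notin A$ and $W(x)-W(y)\ge w^-(y)$. By \eqref{eq:G}, $F(x,y)\ge(p-1)\|u\|_\infty^{p-2}w^-(y)$, and (b) follows from \eqref{eq:point}.

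(c) The set $E=\{y\in H:u(y)>\eta^2U/4\}$ has finite positive measure. For $y\in H\setminus E$, \eqref{eq:m} gives $W(y)\le\theta U/2$. So $y\notin A$ and $W(x)-W(y)\ge\theta U/2$. The number $\alpha=\sigma u(x)-\sigma u(y)$ satisfies $|\alpha|\le\tau U$, and therefore
\[
F(x,y)\ge G(\alpha)-G(\alpha-\theta U/2)\ge c\,\theta\,U^{p-1}.
\]
Together with \eqref{eq:Slow} and Lemma~\ref{lem:geo}(i), this yields
\[
P(x)+Q(x)\ge c\,\theta\,U^{p-1}\int_{H\setminus E}K(x,y)\,dy\ge c\,\theta\,U^{p-1}|E|^{-sp/n}.
\]
By \eqref{eq:point} and \eqref{eq:A}, $U^{n(q-p+1)/(sp)}|E|\ge c$. Since $u>\eta^2U/4$ on $E$, this implies (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $R$ be the largest of the $2n$ numbers $R_0(\pm e_i)$ in (D).

\medskip\noindent\textit{Step 1: We have $|x|^{sp}u(x)^{q-p+1}\le c_*$ for all $|x|>R$. In particular, $u$ is bounded and tends to $0$ at infinity.}

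Call $y$ exceptional if $|y|>R$ and the bound fails at $y$. By (D), we then have $u\ge u(y)$ on every line through $y$ parallel to a coordinate axis. Suppose that $x_0$ is exceptional, and let $Z=[-|x_0|,|x_0|]^n$. Every $y\notin Z$ with $u(y)\ge u(x_0)$ is exceptional, and such points exist on the lines through $x_0$. If $y$ is such a point and $y'\notin Z$ differs from $y$ in one coordinate, then $u(y')\ge u(y)$. So $y'$ is exceptional too, and $u(y')=u(y)$. Any two points of $Z^c$ are joined in $Z^c$ by finitely many such moves. Hence $u$ equals a constant $\beta>0$ in $Z^c$. Testing \eqref{eq:LE} with functions in $C_c^\infty(Z^c)$ gives
\[
\beta^q=\int_ZG\bigl(\beta-u(y)\bigr)K(x,y)\,dy\qquad\text{for }x\notin Z .
\]
Letting $|x|\to\infty$, we reach a contradiction.

\medskip\noindent\textit{Step 2: For each $e$ there is $\lambda_0=\lambda_0(e)$ such that $u=u_{\lambda_0,e}$, and $u\le u_{\lambda,e}$ in $\Sigma_{\lambda,e}$ for all $\lambda\le\lambda_0$.}

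Fix $\tau>1$ and $\rho>1$ with $2\Lambda/(\tau(1+\tau))=\rho^{sp}c_*$, which is possible since $c_*<\Lambda$. Call $\lambda$ bad if $w>0$ somewhere in $H$. For bad $\lambda$, let $x_\lambda\in H$ be the point given by Lemma~\ref{lem:point}. If $|x_\lambda|>R$, then (a) and Step~1 give $\rho|x_\lambda|\le d(x_\lambda)\le|x_\lambda|+\lambda$. Thus in all cases
\begin{equation}\label{eq:bound}
|x_\lambda|\le\max\{R,\ \lambda/(\rho-1)\}.
\end{equation}
It follows that no $\lambda\le-R$ is bad. All large $\lambda$ are bad, because $u\not\equiv0$ and $u\to0$ at infinity. So the infimum $\lambda_0$ of the bad values is finite.

From now on let $H$, $d$ and $w$ refer to $\lambda_0$. By continuity, $w\le0$ in $H$. Take bad values $\lambda_j\downarrow\lambda_0$. By \eqref{eq:bound} we may assume that $x_{\lambda_j}\to x$. Passing to the limit in (a) gives $d(x)>0$ and $u(x)>0$. Passing to the limit in (b) with Fatou's lemma gives
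\[
(p-1)\|u\|_\infty^{p-2}\int_H\bigl(K(x,y)-K(x,\bar y)\bigr)w^-(y)\,dy\le c_q\,u(x)^{q-1}w(x)\le0 .
\]
The kernel is positive, so $w\equiv0$.

\medskip\noindent\textit{Step 3: Conclusion.}

Translate so that $\lambda_0(e_i)=0$ for $i=1,\dots,n$. Then $u(-x)=u(x)$. For any $e$, the function $u$ is therefore symmetric about both planes $\{x\cdot e=\pm\lambda_0(e)\}$, and so it is invariant under translation by $4\lambda_0(e)e$. Since $u\not\equiv0$ and $u\to0$, we must have $\lambda_0(e)=0$. Now apply Lemma~\ref{lem:geo}(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}

Here $q=p_s^*-1$, so that $q-p+1=p_s^*\,sp/n$. We first check that $u$ is bounded. This is known (compare \cite[Section 3]{BMS}), but it has a short proof by level sets, in the spirit of \cite[Section 6]{DPV}.

\begin{lemma}\label{lem:bounded}
Every nonnegative weak solution $u\in\mathcal D^{s,p}(\R^n)$ of \eqref{eq:LE} with $q=p_s^*-1$ is bounded.
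\end{lemma}

\begin{proof}
Suppose not. Then $\mu(t)=|\{u>t\}|$ is positive for all $t>0$, while $g(t)=t^{p_s^*}\mu(t)\to0$ as $t\to\infty$, because $u\in L^{p_s^*}$. So there are arbitrarily large $t$ such that $g\le2g(t)$ on $[t,\infty)$. For these $t$,
\[
\int_{\{u>t\}}u^q=t^q\mu(t)+q\int_t^\infty\frac{g(\xi)}{\xi^2}\,d\xi\le(1+2q)\,t^q\mu(t).
\]
Now test \eqref{eq:LE} with $\min\{(u-t)^+/\varepsilon,1\}\in W^{s,p}(\R^n)$. The integrand of the double integral is nonnegative, and we keep only the pairs with one point in $\{u\le t/2\}$. Using Lemma~\ref{lem:geo}(i) with $E=\{u>t/2\}$ and letting $\varepsilon\to0$, we get
\[
\int_{\{u>t\}}u^q\ge c\,t^{p-1}\mu(t)\,\mu(t/2)^{-sp/n}=c'\,t^q\mu(t)\,g(t/2)^{-sp/n}.
\]
Since $g(t/2)\to0$, the two estimates are incompatible for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By Lemma~\ref{lem:bounded}, we may apply Lemma~\ref{lem:point} with $\tau=2$. Choose $R$ so that $\int_{\{|y|>R\}}u^{p_s^*}$ is less than the constant in part (c). Then $u\le u_{\lambda,e}$ in $\Sigma_{\lambda,e}$ for all $e$ and all $\lambda\le-R$. By Lemma~\ref{lem:geo}(ii), $u(x)\le u(y)$ whenever $|x|\ge8R$ and $|y|\le\frac34|x|$. Integrating over $\frac12|x|<|y|<\frac34|x|$, we find
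\[
|x|^nu(x)^{p_s^*}\le C\int_{\{|y|>|x|/2\}}u^{p_s^*}\,dy\longrightarrow0\qquad\text{as }|x|\to\infty .
\]
Raised to the power $sp/n$, this says that $|x|^{sp}u(x)^{q-p+1}\to0$, so (D) holds. As $u$ is bounded, it lies in $W^{s,p}_{\rm loc}(\R^n)\cap L^{p-1}_{sp}(\R^n)$. Theorem~\ref{thm:general} now gives radial symmetry and monotonicity about some point $x_0$.

Finally, Brasco, Mosconi and Squassina \cite[Theorem 1.1 and Remark 1.2]{BMS} proved the following: if $u\in\mathcal D^{s,p}(\R^n)$ is a nontrivial, nonnegative, radial and nonincreasing solution of the critical equation, then $|x|^{(n-sp)/(p-1)}u(x)$ has a finite positive limit at infinity. (The normalization of the operator changes $u$ only by a constant factor.) Applied to $u(x_0+\cdot)$, this gives \eqref{eq:asy}.
\end{proof}

\end{document}
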